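\documentclass[reqno,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cb}{\mathcal{C}_b}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Quenched large deviations by coupling]{A coupling proof of quenched large deviations for interacting diffusions in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

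\begin{abstract}
We give a short proof of Lu\c{c}on's quenched large deviation principle for the empirical measure of disordered mean-field diffusions. Given any measure $\lambda$, we couple the particles with independent ones whose mean field is frozen at $\lambda$. By Gronwall's lemma, if either empirical measure is close to $\lambda$, so is the other. The rate at $\lambda$ is then read off from the independent system, directly as a relative entropy. The proof uses no stochastic calculus, fixed point or truncation, and it removes all the moment assumptions of the original theorem.
\\[10pt]
2010 \textit{Mathematics Subject Classification: 60F10, 60K35, 82B44}\\
\textit{Keywords: quenched large deviations, mean-field interaction, synchronous coupling, relative entropy.}
\end{abstract}

\maketitle

\section{The model and main result}

\subsection{Mean-field diffusions in a frozen environment}
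Fix $T>0$ and a deterministic real sequence $\{\omega_i\}_{i\geq1}$, the disorder. For $N\geq1$, let $x_1,\dots,x_N$ solve on $[0,T]$
\begin{equation}\label{eq:system}
x_{i,t}=\xi_i+B_{i,t}+\int_0^t\Big[g(x_{i,s},\omega_i)-\frac1N\sum_{j=1}^N\partial_xf(x_{i,s}-x_{j,s},\omega_i,\omega_j)\Big]\dd s .
\end{equation}
The $B_i$ are standard Brownian motions, $\xi_i$ has a prescribed law $\gamma^{\omega_i}$, and all these variables are independent. If $f(x,\omega,\omega')=f(-x,\omega',\omega)$, the interaction term equals $-\partial_{x_i}H_N$ with $H_N=\frac1{2N}\sum_{k,l}f(x_k-x_l,\omega_k,\omega_l)$, and \eqref{eq:system} is the model of \cite{Lucon}. This symmetry will not be needed.

Write $\cE:=\mathcal C([0,T],\R)$ and $\cS:=\cE\times\R$, with norm $\|x\|_\infty+|\omega|$. Let $\cY$ be the space of probability measures on $\cS$, with the weak topology. Lu\c{c}on \cite[Th.~1.7]{Lucon} proved a large deviation principle (LDP) in $\cY$ for
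\[
L_N:=\frac1N\sum_{i=1}^N\delta_{X_i},\qquad X_i:=(x_i,\omega_i).
\]
We prove it again by elementary means, including the Sanov-type estimate on which it rests.

\subsection{Notation and assumptions}

\subsubsection{Preliminaries}
We write $\pair m\phi=\int\phi\dd m$, and $m_2$ for the disorder marginal of $m\in\cY$. The topology of $\cY$ is given by the distance $d(m,m'):=\sup_\phi|\pair m\phi-\pair{m'}\phi|$, where $\phi$ ranges over $1$-Lipschitz functions bounded by $1$. Recall that products of weakly convergent probability measures on Polish spaces converge weakly \cite[Th.~2.8]{Bil}.

Two textbook facts of large deviation theory are used. The first is the variational formula for the relative entropy \cite[Lemma~6.2.13]{DZ}:
\begin{equation}\label{eq:DV}
\cH(m\,|\,m')=\sup_{\phi\in\Cb(\cS)}\big\{\pair m\phi-\ln\pair{m'}{e^\phi}\big\}.
\end{equation}
The second is the covering argument that turns local estimates into an LDP.

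\begin{definition}
A sequence $\{m_N\}$ of random elements of $\cY$ has \emph{local rate} $r\in[0,\infty]$ at $\lambda\in\cY$ if, with $U$ ranging over the open neighborhoods of $\lambda$,
\begin{equation}\label{eq:local}
\inf_U\liminf_{N\to\infty}\frac1N\ln\PP(m_N\in U)=\inf_U\limsup_{N\to\infty}\frac1N\ln\PP(m_N\in U)=-r .
\end{equation}
It is \emph{exponentially tight} if for each $n\geq1$ some compact $\mathcal K_n\subset\cY$ satisfies $\limsup_N\frac1N\ln\PP(m_N\notin\mathcal K_n)\leq-n$.
\end{definition}

An exponentially tight sequence that has a local rate $I(\lambda)$ at every $\lambda$ satisfies the full LDP at speed $N$, and $I$ is a good rate function \cite[Th.~4.1.11 and Lemma~1.2.18]{DZ}.

\subsubsection{Assumptions on the model}
We assume the following, for some $C>0$.
\begin{itemize}
\item[(A1)] The functions $g$ and $\partial_xf$ are jointly continuous and $C$-Lipschitz in $x$, and $|\partial_xf|\leq C$.
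\item[(A2)] The map $\omega\mapsto\gamma^\omega$ is weakly continuous.
\item[(A3)] The measures $\frac1N\sum_{i=1}^N\delta_{\omega_i}$ converge weakly to a probability measure $\mu$.
\end{itemize}
The drift in \eqref{eq:system} is then globally Lipschitz, so there is a unique solution for each realization of the noise.

These conditions hold in the setting of \cite{Lucon}; see Remark~\ref{rem:continuity} about continuity in the disorder. That paper also requires polynomial bounds on $g$, exponential moments of the $\gamma^\omega$, and the convergence of some unbounded averages along $\{\omega_i\}$. We require none of these.

\subsection{Main result}
For $z=(x,\omega)$ and $z'=(x',\omega')$ in $\cS$, and for $m\in\cY$, set
\[
b_t(z,z'):=-\partial_xf(x_t-x'_t,\omega,\omega'),\qquad b_t(z,m):=\int b_t(z,z')\,m(\mathrm dz').
\]
The interaction term in \eqref{eq:system} is $b_s(X_i,L_N)$. Freezing its second argument at $\lambda\in\cY$ leads to the equation
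\begin{equation}\label{eq:frozen}
y_t=w_t+\int_0^t\big[g(y_s,\omega)+b_s\big((y,\omega),\lambda\big)\big]\dd s,\qquad t\in[0,T].
\end{equation}
The integrand has the form $a(s,y_s,\omega)$, where $a$ is jointly continuous and $2C$-Lipschitz in its second variable. Hence \eqref{eq:frozen} has a unique solution $y=\Gamma^\lambda(w,\omega)$ for every $(w,\omega)\in\cS$.

\begin{definition}
Let $P^{\lambda,\omega}$ be the law of $\Gamma^\lambda(\xi+B,\omega)$, where $\xi\sim\gamma^\omega$ and $B$ is an independent Brownian motion. Put $P^\lambda_\mu(\mathrm dx,\mathrm d\omega):=P^{\lambda,\omega}(\mathrm dx)\,\mu(\mathrm d\omega)$.
\end{definition}

\begin{theorem}\label{th:main}
Under \emph{(A1)--(A3)}, the sequence $\{L_N\}$ satisfies the full LDP in $\cY$ at speed $N$, with good rate function
\begin{equation}\label{eq:G}
\cG(\lambda):=\begin{cases}\cH(\lambda\,|\,P^\lambda_\mu)&\text{if }\lambda_2=\mu,\\+\infty&\text{otherwise.}\end{cases}
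\end{equation}
That is, $\cG$ has compact sublevel sets and, for every Borel set $A\subset\cY$,
\[
-\inf_{\mathring A}\cG\leq\liminf_{N\to\infty}\frac1N\ln\PP(L_N\in A)\leq\limsup_{N\to\infty}\frac1N\ln\PP(L_N\in A)\leq-\inf_{\bar A}\cG .
\]
\end{theorem}

For $\lambda=\lambda^\omega(\mathrm dx)\mu(\mathrm d\omega)$, the chain rule for entropy \cite[Th.~D.13]{DZ} gives the other expression stated in \cite{Lucon}, namely $\cG(\lambda)=\int\cH(\lambda^\omega\,|\,P^{\lambda,\omega})\,\mu(\mathrm d\omega)$.

\begin{remark}\label{rem:continuity}
In \cite{Lucon} the kernel $f$ is called regular, and the joint continuity of $\partial_xf$ is used (\S3.2 there) without being listed among the hypotheses. It cannot be omitted. Take $g=0$, $\gamma^\omega=\delta_0$ and $\omega_i=1/i$, so that $\mu=\delta_0$. The kernels $-\cos x$ and $-\mathbf 1_{\{\omega\omega'\neq0\}}\cos x$ define the same particle system. Let $\lambda$ be the product of the Wiener measure and $\delta_0$. The frozen drift at $\omega=0$ is $-e^{-t/2}\sin y$ for the first kernel and $0$ for the second, so \eqref{eq:G} is positive in the first case and zero in the second. As rate functions are unique, the conclusion fails for the discontinuous kernel.
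\end{remark}

\subsection{Links with the literature}

\subsubsection{Proofs by change of measure}
Dai Pra and den Hollander \cite{DPdH} obtained the averaged LDP from the theorems of Sanov and Girsanov and from Varadhan's lemma. The quenched proof of \cite{Lucon} follows this plan for a truncated disorder. It then removes the truncation by exponential approximation, which calls for moment assumptions, and identifies the limiting rate function with \eqref{eq:G}.

Our plan is to freeze the mean field at the point under study, compare the two systems near that point, and conclude by exponential tightness. It is due to Dawson and G\"artner \cite[\S5]{DG}; see M\"uller \cite{Muller} for models with spatial structure and disorder, and also Lacker \cite{Lacker}. These works make the comparison through estimates on a Girsanov density. Here it is a deterministic inequality.

\subsubsection{Pathwise proofs}
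The shortest earlier route that we know to an LDP of this kind is that of Tanaka \cite{Tanaka}. It was developed by Fischer \cite{Fischer} and by Coghi, Deuschel, Friz and Maurelli \cite{CDFM}, and for labeled particles by Chaintron and Diez \cite{CD}. One solves the McKean--Vlasov equation for an arbitrary law of the inputs, proves that the solution depends continuously on that law, contracts a full LDP for the inputs, and rewrites the resulting rate as an entropy relative to the frozen law. For the present model, this means starting from a quenched Sanov theorem and proving the continuity for coefficients that are not globally Lipschitz in $\omega$.

Our proof is also pathwise, but the McKean--Vlasov equation does not appear in it. There is no solution map on measures to construct or to prove continuous, and no rate function to rewrite. For each independent system we need the rate at a single point, and we compute it directly.

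\subsubsection{Origin of the ingredients}
The coupling is the one of Sznitman's proof of propagation of chaos \cite[Ch.~I]{Sznitman}, where $\lambda$ is the McKean--Vlasov limit. The observation made here is that his estimate holds around every $\lambda$, and that its error term can be evaluated on either of the two systems (Proposition~\ref{prop:coupling}). It therefore transfers both large deviation bounds. We are not aware of an earlier use of the coupling in this way.

Proposition~\ref{prop:sanov} is a local case of a known extension of Sanov's theorem \cite{DG,CL,Leonard}, derived in \cite[App.~A]{Lucon} from projective limits; the duality \eqref{eq:dual} is also found there. We prove it by Cram\'er's tilting. The tilt is selected by a penalization in the spirit of Ekeland \cite{Ekeland}, which replaces the Gaussian perturbation in the proof of \cite[Th.~2.2.30]{DZ}. The compact sets of Proposition~\ref{prop:tight} are modeled on \cite[Lemma~6.2.6]{DZ}.

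\subsection{Outline of the paper}
Section~\ref{sec:indep} computes the local rate at $\lambda$ of the system frozen at $\lambda$. Section~\ref{sec:inter} transfers it to $L_N$ and completes the proof.

\section{A local Sanov estimate for independent diffusions}\label{sec:indep}

Fix $\lambda\in\cY$. With the same $\xi_i$ and $B_i$ as in \eqref{eq:system}, define
\begin{equation}\label{eq:MN}
y_i:=\Gamma^\lambda(\xi_i+B_i,\omega_i),\qquad Y_i:=(y_i,\omega_i),\qquad M_N:=\frac1N\sum_{i=1}^N\delta_{Y_i}.
\end{equation}
The $Y_i$ are independent with laws $\rho^{\omega_i}$, where $\rho^\omega:=P^{\lambda,\omega}\otimes\delta_\omega$. Note that $P^\lambda_\mu=\int\rho^\omega\mu(\mathrm d\omega)$.

\begin{proposition}\label{prop:sanov}
The sequence $\{M_N\}$ has local rate $\cG(\lambda)$ at $\lambda$.
\end{proposition}

The dynamics enters the proof only through the next lemma.

\begin{lemma}\label{lem:feller}
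The map $\omega\mapsto\rho^\omega$ is weakly continuous.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:feller}]
If $y=\Gamma^\lambda(w,\omega)$, Gronwall's lemma gives
\[
\|\Gamma^\lambda(w',\omega')-y\|_\infty\leq e^{2CT}\Big(\|w'-w\|_\infty+\int_0^T|a(s,y_s,\omega')-a(s,y_s,\omega)|\dd s\Big),
\]
so $\Gamma^\lambda$ is continuous. Thus $\rho^\omega$ is the image of $\gamma^\omega\otimes W\otimes\delta_\omega$ under a fixed continuous map, $W$ being the Wiener measure. The lemma follows from (A2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sanov}]
For $\phi\in\Cb(\cS)$, the function $\hat\phi(\omega):=\ln\pair{\rho^\omega}{e^\phi}$ is bounded and continuous by Lemma~\ref{lem:feller}. By independence and (A3),
\[
\Lambda_N(\phi):=\frac1N\ln\mathbb E\,e^{N\pair{M_N}\phi}=\frac1N\sum_{i=1}^N\hat\phi(\omega_i)\xrightarrow[N\to\infty]{}\Lambda(\phi):=\pair\mu{\hat\phi}.
\]
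We claim that
\begin{equation}\label{eq:dual}
\cG(\lambda)=\sup_{\phi\in\Cb(\cS)}\big\{\pair\lambda\phi-\Lambda(\phi)\big\}.
\end{equation}
If $\lambda_2\neq\mu$, functions of $\omega$ alone, for which $\hat\phi=\phi$, make the supremum infinite. Let $\lambda_2=\mu$. Jensen's inequality gives $\Lambda(\phi)\leq\ln\pair{P^\lambda_\mu}{e^\phi}$, so the supremum is at least $\cG(\lambda)$ by \eqref{eq:DV}. Conversely $\pair{P^\lambda_\mu}{e^{\phi-\hat\phi}}=1$, so \eqref{eq:DV} yields $\cG(\lambda)\geq\pair\lambda{\phi-\hat\phi}=\pair\lambda\phi-\Lambda(\phi)$.

\smallskip
\emph{Upper bound.} For $U=\{m:\pair m\phi>\pair\lambda\phi-\varepsilon\}$, Markov's inequality gives
\[
\frac1N\ln\PP(M_N\in U)\leq\varepsilon-\pair\lambda\phi+\Lambda_N(\phi).
\]
Let $N\to\infty$ and optimize over $\phi$ and $\varepsilon>0$. By \eqref{eq:dual}, the second infimum in \eqref{eq:local} is at most $-\cG(\lambda)$.

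\smallskip
\emph{Lower bound.} We may assume $\cG(\lambda)<\infty$. Any open neighborhood $U$ of $\lambda$ contains a set $\{m:|\pair m\psi|<\varepsilon\}$, where $\varepsilon>0$ and $\psi:\cS\to\R^k$ is bounded and continuous with $\pair\lambda\psi=0$. The function $h(\theta):=\Lambda(\theta\cdot\psi)$ is differentiable on $\R^k$ because $\psi$ is bounded, and $h\geq-\cG(\lambda)$ by \eqref{eq:dual}. Hence $h(\theta)+\varepsilon\sqrt{1+|\theta|^2}$ attains its minimum at some $\theta$, which we fix. There $v:=\nabla h(\theta)=-\varepsilon\theta/\sqrt{1+|\theta|^2}$, so that
\begin{equation}\label{eq:v}
|v|<\varepsilon\qquad\text{and}\qquad\theta\cdot v\leq0 .
\end{equation}
Set $\phi:=\theta\cdot\psi$ and $\mathrm d\QQ_N:=e^{N\pair{M_N}\phi-N\Lambda_N(\phi)}\dd\PP$. Under the probability $\QQ_N$ the $Y_i$ are still independent. Each coordinate of $\pair{M_N}\psi$ thus has variance $O(1/N)$, and by Lemma~\ref{lem:feller} and (A3) the mean of this vector is
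\[
\frac1N\sum_{i=1}^N\frac{\pair{\rho^{\omega_i}}{\psi e^\phi}}{\pair{\rho^{\omega_i}}{e^\phi}}\xrightarrow[N\to\infty]{}\int\frac{\pair{\rho^{\omega}}{\psi e^\phi}}{\pair{\rho^{\omega}}{e^\phi}}\,\mu(\mathrm d\omega)=\nabla h(\theta)=v .
\]
For $\eta>0$, let $E_N:=\{|\pair{M_N}\psi|<\varepsilon,\ \pair{M_N}\phi<\eta\}$. Chebyshev's inequality and \eqref{eq:v} show that $\QQ_N(E_N)\to1$. Since
\[
\PP(M_N\in U)\geq\PP(E_N)\geq e^{N\Lambda_N(\phi)-N\eta}\,\QQ_N(E_N),
\]
we obtain $\liminf_N\frac1N\ln\PP(M_N\in U)\geq h(\theta)-\eta\geq-\cG(\lambda)-\eta$. Now let $\eta\to0$.
\end{proof}

\section{Large deviations for the interacting system}\label{sec:inter}

\subsection{A two-sided coupling estimate}
We keep $\lambda$ and the notation \eqref{eq:MN}. The error made by freezing the mean field is measured by
\[
D(m):=\Big(\int_0^T\!\!\int_\cS\big|b_t(z,m)-b_t(z,\lambda)\big|^2\,m(\mathrm dz)\dd t\Big)^{1/2},\qquad m\in\cY .
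\]

\begin{proposition}\label{prop:coupling}
The function $D$ is continuous on $\cY$ and vanishes at $\lambda$. For every $N$ and every realization of the noise,
\begin{equation}\label{eq:coupling}
d(L_N,M_N)\leq\sqrt T\,e^{3CT}\,\min\{D(L_N),D(M_N)\}.
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:coupling}]
Clearly $D(\lambda)=0$. With $c_t(z,z'):=b_t(z,z')-b_t(z,\lambda)$, expanding the square shows that $D(m)^2$ is the integral against $m^{\otimes3}$ of the bounded continuous function
\[
(z,z',z'')\mapsto\int_0^Tc_t(z,z')\,c_t(z,z'')\dd t .
\]
Hence $D$ is continuous.

Let $u(t):=\frac1N\sum_i\sup_{s\leq t}|x_{i,s}-y_{i,s}|$ and $\Delta_{i,s}:=|b_s(X_i,L_N)-b_s(Y_i,\lambda)|$. The initial value and the noise cancel in $x_i-y_i$, so
\[
u(t)\leq\int_0^t\Big(Cu(s)+\frac1N\sum_{i=1}^N\Delta_{i,s}\Big)\dd s .
\]
We bound $\Delta_{i,s}$ in two ways, inserting either $b_s(X_i,\lambda)$ or $b_s(Y_i,M_N)$. Since $X_j$ and $Y_j$ carry the same disorder for each $j$, only the Lipschitz property in $x$ is needed:
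\begin{align*}
\Delta_{i,s}&\leq|b_s(X_i,L_N)-b_s(X_i,\lambda)|+C|x_{i,s}-y_{i,s}|,\\
\Delta_{i,s}&\leq|b_s(Y_i,M_N)-b_s(Y_i,\lambda)|+C|x_{i,s}-y_{i,s}|+Cu(s).
\end{align*}
Average each line over $i$, integrate in $s$, and apply the Cauchy--Schwarz inequality to the first term on the right. This gives
\[
u(t)\leq\sqrt T\,\min\{D(L_N),D(M_N)\}+3C\int_0^tu(s)\dd s .
\]
As $d(L_N,M_N)\leq u(T)$, Gronwall's lemma yields \eqref{eq:coupling}.
\end{proof}

\subsection{Exponential tightness}

\begin{proposition}\label{prop:tight}
The sequence $\{L_N\}$ is exponentially tight.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
We use the same coupling, for any one $\lambda$. The path $x_i-y_i$ starts at $0$ and its derivative is bounded by $C(|x_{i,t}-y_{i,t}|+2)$, hence by $2Ce^{CT}$ by Gronwall's lemma. By the Arzel\`a--Ascoli theorem, all the differences $X_i-Y_i$ lie in one deterministic compact set $K_0\subset\cS$, independent of $i$ and $N$.

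The measures $\frac1N\sum_i\rho^{\omega_i}$ converge weakly by Lemma~\ref{lem:feller} and (A3), so they are tight. For each $j\geq1$, choose a compact $K_j\subset\cS$ such that $\frac1N\sum_i\PP(Y_i\notin K_j)\leq e^{-j^2}$ for all $N$. The set $K'_j:=K_j+K_0$ is compact, and $X_i\notin K'_j$ implies $Y_i\notin K_j$. Markov's inequality for $\exp(j^2\sum_i\mathbf 1_{\{Y_i\notin K_j\}})$ therefore gives
\[
\PP\big(L_N(\cS\setminus K'_j)>1/j\big)\leq e^{-Nj}\prod_{i=1}^N\big(1+e^{j^2}\PP(Y_i\notin K_j)\big)\leq e^{-N(j-1)} .
\]
The set $\mathcal K_n:=\{m: m(\cS\setminus K'_j)\leq1/j\text{ for all }j>n\}$ is closed and tight, hence compact by Prokhorov's theorem. Finally, $\PP(L_N\notin\mathcal K_n)\leq\sum_{j>n}e^{-N(j-1)}\leq2e^{-Nn}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Fix $\lambda\in\cY$, define $M_N$ by \eqref{eq:MN}, and let $U_r$ be the open ball of radius $r$ around $\lambda$. Given $\varepsilon>0$, Proposition~\ref{prop:coupling} provides $\delta\in(0,\varepsilon)$ such that $\sqrt Te^{3CT}D<\varepsilon$ on $U_\delta$. By \eqref{eq:coupling}, if one of $L_N$ and $M_N$ lies in $U_\delta$, the other lies in $U_{2\varepsilon}$. Thus, for every $N$,
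\[
\PP(L_N\in U_\delta)\leq\PP(M_N\in U_{2\varepsilon})\qquad\text{and}\qquad\PP(M_N\in U_\delta)\leq\PP(L_N\in U_{2\varepsilon}).
\]
Since $\varepsilon$ is arbitrary, each infimum in \eqref{eq:local} is the same for $\{L_N\}$ as for $\{M_N\}$. By Proposition~\ref{prop:sanov}, $\{L_N\}$ has local rate $\cG(\lambda)$ at $\lambda$. This holds for every $\lambda\in\cY$, and $\{L_N\}$ is exponentially tight by Proposition~\ref{prop:tight}. It therefore satisfies the full LDP with good rate function $\cG$.\qed

\end{document}
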